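\documentclass[pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\TG}{T_{\mathrm G}}
\newcommand{\TB}{T_{\mathrm B}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title{When does a temperature predict the heat flow between isolated systems?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite isolated systems admit a temperature, however defined, that
predicts the direction of the mean heat flow. The compounds of a family of systems have
such a temperature exactly when the heat capacities of its members are proportional.
This holds for continuous spectra and for commensurate quantum spectra. For continuous
spectra, under a mild condition on one system, three bodies of prescribed sizes already
decide the question: two different sizes of that system and any second system either
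have proportional heat capacities or pass heat around a cycle. When a system is tested
against its own double, the Gibbs temperature succeeds only for power-law densities of
states, and the Boltzmann temperature never does.
\end{abstract}

\maketitle

Schneider \textit{et al.}~\cite{Schneider} object to the Gibbs temperature
$\TG=\Omega/\omega$ of an isolated system~\cite{DH} because it can disagree with the
direction of heat flow. Here $\omega$ is the density of states (DoS) and $\Omega$ its
integral. In item (v) of their Reply, Dunkel and Hilbert~\cite{Reply} answer that the
Boltzmann temperature $\TB=\omega/\omega'$ and the other proposed definitions share
this defect, and they illustrate it with an oscillating DoS. Further examples and
objections appear in Refs.~\cite{HHD,Meaning,SW}.

The strongest result known to us is due to Ding~\cite{Ding}. He excludes all
definitions at once by exhibiting three bodies that give heat to one another in cyclic
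order. He also shows that a body in contact with gases of \emph{all} sizes has a
temperature predicting every direction if and only if its DoS is a power law. We take
from his work the idea of testing for cycles with probes of different sizes. His
criterion, however, concerns one special probe and an infinite family of tests. It
does not tell us whether two given systems, say two magnets, share a temperature, or
whether a fixed finite set of bodies always reveals a failure. We answer both
questions below.

We use the model of thermal contact of Ref.~\cite{HHD}, set $k_{\mathrm B}=1$, and
measure energies from the ground state. A \emph{continuum system} has a measurable DoS
that is positive on an interval $(0,L)$, $0<L\le\infty$, vanishes elsewhere, and obeys
\begin{equation}\label{growth}
\omega(E)\le C\,E^{\alpha-1}e^{\beta_0E}
\end{equation}
for some $C,\alpha>0$ and real $\beta_0$. A \emph{ladder system} has at least two
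levels, all integer multiples of one fixed unit, with degeneracies at most
$Ce^{\beta_0E}$. For ladder systems, integrals over energy are sums. We call $\beta$
\emph{admissible} if it exceeds some such $\beta_0$. For a bounded spectrum, all
positive and negative $\beta$ are admissible.

The weakly coupled compound $XY$ has the DoS $\omega_{XY}=\omega_X*\omega_Y$, and $A^n$
denotes the compound of $n$ copies of $A$. Let $X(x)$ be the microcanonical state of $X$
at energy $x$. If $X(x)$ and $Y(y)$ are coupled and relax, the mean heat given by $X$ to
$Y$ is\footnote{For continuum systems, the numerator and denominator in
Eq.~\eqref{heat} are continuous for $s>0$. To see this, split each factor into an
integrable part supported near $0$ and a locally bounded part. Hence $U_{X|Y}$ is
continuous on $(0,L_X+L_Y)$. The compound is again a continuum system.}
\begin{equation}\label{heat}
Q=x-U_{X|Y}(x+y),\qquad
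U_{X|Y}(s)=\frac{1}{\omega_{XY}(s)}\int \dd E\;E\,\omega_X(E)\,\omega_Y(s-E).
\end{equation}
We write $X(x)\to Y(y)$ if $Q>0$. A \emph{temperature} for a set of systems is any real
function $\tau$ of their states such that $X(x)\to Y(y)$ exactly when
$\tau(X,x)>\tau(Y,y)$. A \emph{cycle} consists of three states with
$X(x)\to Y(y)\to Y'(y')\to X(x)$, each contact starting from freshly prepared states.
A cycle rules out every temperature.

Let $Z(\beta)$ be the Laplace transform of $\omega$ and $U=-\partial_\beta\ln Z$. These
canonical quantities are only tools, since all states remain microcanonical. We call
$A$ and $B$ \emph{similar} if
\begin{equation}\label{similar}
Z_B=c\,Z_A^{\lambda}\qquad\text{for large $\beta$ and some constants } c,\lambda>0 .
\end{equation}
Because $U\to0$ as $\beta\to\infty$, this is equivalent to $U_B=\lambda U_A$, and also
to proportionality of the canonical heat capacities. Samples of one interacting
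material need not be similar, as their $\ln Z$ need not be proportional to their size.

One more definition is needed. For a continuum system $A$, let $P_t$ be the
distribution of the energy difference $D$ between the two halves of $A^2$ at total
energy $t$. Its density is even and proportional to
$\omega(\frac{t+D}{2})\,\omega(\frac{t-D}{2})$. We call $A$ \emph{regular} if for every
$\delta>0$ there are $K$ and $t_0$ with
\begin{equation}\label{regular}
P_t(D>r)\le K\,P_t(r<D\le r+\delta t)\qquad\text{for all } r\ge0,\quad t_0\le t<2L .
\end{equation}
Thus, at high energy, $P_t$ has no gaps of width comparable to $t$. This holds for all
bounded spectra, all concave Boltzmann entropies, and all classical particle systems in
a finite container with a potential bounded below; see item (iv).

\medskip\noindent
\textbf{Theorem 1.} \textit{Let $A$ and $B$ be continuum systems, let $A$ be regular,
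and fix any integers $1\le p<q$. Then either $A$ and $B$ are similar, or some states of
$A^p$, $A^q$ and $B$ form a cycle. The two cases exclude each other.}

\medskip\noindent
\textbf{Theorem 2.} \textit{The compounds of a family of continuum or ladder systems
have a temperature if and only if all members are similar. More precisely, let $A$ and
$B$ be dissimilar. For all but countably many $\beta$ admissible for both, there is an
integer $j$ such that, for all large $n$, some states of $A^n$, $A^{jn}$ and $B^n$ form
a cycle. Their energies lie within $O(1)$ of the canonical means at $\beta$, and all
three heats exceed a positive constant independent of $n$.}

\medskip\noindent
\textbf{Theorem 3.} \textit{Let $A$ be a continuum system with $\omega$ continuous on
$(0,L)$. The states $A(a)$ and $A^2(2a)$ exchange no mean heat. Their Gibbs temperatures
agree for all $a\in(0,L)$ if and only if $L=\infty$ and $\Omega\propto E^\lambda$ for
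some $\lambda>0$. There is no such system for which their Boltzmann temperatures agree
for all $a\in(0,L)$.}

\medskip
Theorem 1 is proved in items (i)--(iii) and applied in (iv). Theorems 2 and 3, which
need no regularity, are proved in (v) and (vi).

\bigskip
(i) \textit{Similar systems have an exact temperature.}
In a family of similar systems every compound has $Z_X=c_XZ_0^{\lambda_X}$, with a
common $Z_0$ and with $\lambda_{XY}=\lambda_X+\lambda_Y$. Hence
$Z_X'Z_Y=(\lambda_X/\lambda_{XY})(Z_XZ_Y)'$. Uniqueness of the Laplace transform gives
$U_{X|Y}(s)=\lambda_Xs/\lambda_{XY}$, that is,
\begin{equation}\label{exact}
Q=\frac{\lambda_X\lambda_Y}{\lambda_X+\lambda_Y}
\left(\frac{x}{\lambda_X}-\frac{y}{\lambda_Y}\right).
\end{equation}
So $\tau=E/\lambda$ is a temperature, and every other temperature is an increasing
function of it. In particular, heat flows between $A^p$ and $A^q$ towards the lower
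energy per copy. This link between linear conditional means and powers of Laplace
transforms is classical~\cite{KLR}. The work lies in showing that the mere absence of
cycles forces linearity.

\bigskip
(ii) \textit{The absence of cycles implies a mean-value equation.}
Take $A,B,p,q$ as in Theorem 1 and suppose that there is no cycle. Put $k=q-p$ and
$\Lambda=pL_A+L_B$, and define the mean energies per copy of $A$,
\[
u=U_{A^p|B}/p,\qquad v=U_{A^q|B}/q .
\]
Consider $A^qB$ at total energy $s$, with energies $X_1,\dots,X_q$ in the copies of $A$
and $Y$ in $B$. Let $W=X_1+\dots+X_p+Y$. Given $W$, the subsystems $A^pB$ and $A^k$ are
microcanonical at energies $W$ and $s-W$. Therefore
\begin{equation}\label{cond}
\av{X_1\,|\,W}=u(W),\qquad \av{X_q\,|\,W}=\frac{s-W}{k},
\end{equation}
and consequently $\av{u(W)}=v(s)$ and $m(s):=\av{W}=s-kv(s)$.

We claim that $u(m(s))=v(s)$. Put $a=v(s)$ and $b=s-qa$, so that $pa+b=m(s)$. The heat
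from $A^p(pa)$ to $B(b)$ is $p\,[a-u(m(s))]$. Suppose it is positive. Then for small
$\epsilon>0$,
\[
A^p(pa-2p\epsilon)\;\to\; B(b+q\epsilon)\;\to\; A^q(qa-q\epsilon)
\;\to\; A^p(pa-2p\epsilon).
\]
The first arrow holds by continuity. The second contact has total energy $s$, so its
heat is $q\epsilon$. The third arrow follows from Eq.~\eqref{exact}. If the heat is
negative, a small $\epsilon<0$ gives the reversed cycle. This proves the claim.

Define $\sigma(x)=x+ku(x)$. The claim says that $\sigma(m(s))=s$, so the continuous
function $m$ is injective. Since $0<v(s)<\min(s/q,L_A)$, we have
$\max(ps/q,\,s-kL_A)<m(s)<s$, and also $m(s)<\Lambda$. Thus $m$ is an increasing
bijection of $(0,qL_A+L_B)$ onto $(0,\Lambda)$, and \emph{its inverse $\sigma$ is
increasing}. From now on, $\av{\cdot}_x$ and $\Pr_x$ refer to $A^qB$ at total energy
$s=\sigma(x)$. For every $x\in(0,\Lambda)$ we have obtained
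\begin{equation}\label{mean}
\av{W}_x=x,\qquad \av{u(W)}_x=u(x),\qquad W<\sigma(x)<qx/p .
\end{equation}

\bigskip
(iii) \textit{If $A$ is regular, Eq.~\eqref{mean} forces $u$ to be linear.}
Equation~\eqref{mean} provides just one average at each point, as in the one-radius
problems of potential theory~\cite{NV}. What makes it rigid here is that the copies of
$A$ are interchangeable. We write $\av{f;\mathcal E}$ for the mean of $f$ times the
indicator of an event $\mathcal E$, and extend $u$ continuously by $u(0)=0$.

\smallskip
\emph{Minimum principle.} Let $R\le\Lambda$ be finite and let $f$ be continuous on
$[0,R]$, with $f(0)=0$, and with $f(\Lambda)=0$ if $R=\Lambda$. If
\begin{equation}\label{super}
f(x)\ge\av{f(W);\,W\le R}_x\qquad\text{for } 0<x\le R,\ x<\Lambda,
\end{equation}
then $f\ge0$ on $[0,R]$.

Otherwise let $x$ be the largest point at which $f$ attains its negative minimum. The
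quantity averaged in Eq.~\eqref{super} is at least $f(x)$, and it is strictly larger
when $W>x$. That event has positive probability, because $W$ has a density and mean
$x$. This contradicts Eq.~\eqref{super}.

\smallskip
\emph{The case $\Lambda<\infty$.} The bounds $(x-L_B)/p<u(x)<L_A$ give $u(x)\to L_A$ as
$x\to\Lambda$. The minimum principle, applied to $\pm[u(x)-L_Ax/\Lambda]$ with
$R=\Lambda$, shows that $u$ is linear.

\smallskip
\emph{The case $\Lambda=\infty$.} Put
\[
M=\sup_{x>0}\frac{u(x)}{x}\le\frac1p,\qquad h(x)=Mx-u(x)\ge0 .
\]
By Eq.~\eqref{mean}, $\av{h(W)}_x=h(x)$. Suppose $h\not\equiv0$, and choose
$\eta\in(0,1/2)$ such that $h(x)>2\eta x$ somewhere. The set of such $x$ is unbounded.
Indeed, if it were contained in $(0,R)$, then $f=2\eta x-h$ would be nonnegative beyond
$R$. It would then satisfy Eq.~\eqref{super}, and so be nonnegative everywhere.

Set $N=4q/(p\eta)$, and take $K$ and $t_0$ from Eq.~\eqref{regular} with $\delta=2/N$.
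Choose $x_0$ with $h(x_0)>2\eta x_0$, so large that $\ell:=\eta x_0/4\ge2kt_0$. Define
\[
y=x_0-\ell,\qquad R=x_0-2\ell,\qquad I=[y-\ell,y+\ell]=[R,x_0].
\]
Since $\sigma(w)=(1+kM)w-kh(w)$ increases and $1/k+M\le2$,
\begin{equation}\label{dip}
h(w)\ge h(x_0)-2(x_0-w)\ge 8\ell-4\ell=4\ell\qquad\text{for } w\in I .
\end{equation}
Now fix $0<x\le R$. The total energy $\sigma(x)$ is then less than $qx_0/p=N\ell$. With
$J=\av{h(W);\,W>R}_x$, Eq.~\eqref{dip} gives
\begin{equation}\label{inI}
\Pr\nolimits_x(W\in I)\le J/(4\ell).
\end{equation}
We show next that $J$ also controls the probability that $W$ lies beyond $I$. To do so
we estimate the mean of $D=X_1-X_q$ on the event $W>y$ in two ways.

First condition on $W$. By Eq.~\eqref{cond},
\[
\av{D\,|\,W}_x=\frac{\sigma(W)-\sigma(x)}{k}
=\Big(\frac1k+M\Big)(W-x)-h(W)+h(x).
\]
For $W>y$ we have $W-x>\ell$, so this is at least $\ell/k-h(W)$. Hence
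\begin{equation}\label{lower}
\av{D;\,W>y}_x\ge\frac{\ell}{k}\Pr\nolimits_x(W>y)-J .
\end{equation}

Next condition on all energies except $X_1$ and $X_q$. This fixes $t=X_1+X_q<N\ell$.
The variable $D$ has the distribution $P_t$, and $W=w_0+D/2$ with $w_0$ fixed. If
$t<t_0$, we simply use $D\le t_0$. If $t\ge t_0$, put $r=2|y-w_0|$. The symmetry of
$P_t$, Eq.~\eqref{regular} and $\delta t\le2\ell$ bound the conditional mean by
\[
\av{D;\,D>2(y-w_0)}=\av{D;\,D>r}\le t\,P_t(D>r)\le N\ell K\,P_t(r<D\le r+2\ell).
\]
For $y\ge w_0$, the last event is $y<W\le y+\ell$. For $y<w_0$, its mirror image under
$D\mapsto-D$ is $y-\ell\le W<y$. In both cases its probability is at most the
conditional probability of $W\in I$. Averaging over the conditioned energies gives
\begin{equation}\label{upper}
\av{D;\,W>y}_x\le t_0\Pr\nolimits_x(W>y)+N\ell K\Pr\nolimits_x(W\in I).
\end{equation}

Since $t_0\le\ell/(2k)$, Eqs.~\eqref{inI}--\eqref{upper} yield
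$\ell\Pr_x(W>y)\le2k(1+NK/4)J$. Adding Eq.~\eqref{inI} and using $W<N\ell$, we find
\begin{equation}\label{barrier}
\av{W;\,W>R}_x\le C_*\av{h(W);\,W>R}_x,\qquad
C_*=N\Big[2k\Big(1+\frac{NK}{4}\Big)+\frac14\Big].
\end{equation}
The constant $C_*$ depends on neither $x$ nor $x_0$. The function $f(w)=h(w)-w/C_*$
obeys $\av{f(W)}_x=f(x)$, so by Eq.~\eqref{barrier} it satisfies Eq.~\eqref{super}.
Hence $f\ge0$ on $[0,R]$. But $R\ge3x_0/4$ can be taken arbitrarily large. Therefore
$u(x)\le(M-1/C_*)x$ for all $x$, contrary to the definition of $M$. So $h\equiv0$.

\smallskip
In both cases $u(x)=Mx$ for a constant $0<M<1/p$. Multiplying by $\omega_{A^pB}$ and
taking Laplace transforms gives $U_A=M(pU_A+U_B)$. Thus $A$ and $B$ are similar, with
$\lambda=1/M-p$. Together with (i), this proves Theorem 1.

\bigskip
(iv) \textit{The standard systems are regular, and one size of $A$ is not enough.}
If $L<\infty$, condition~\eqref{regular} is empty for $t_0=2L$. For $L=\infty$, it
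suffices that for some $K_0$ and all large $t$,
\begin{equation}\label{suff}
\omega(x)\,\omega(t-x)\le K_0\,\omega(x')\,\omega(t-x')\qquad(0<x\le x'\le t/2).
\end{equation}
Indeed, the density of $D$ beyond $r+\delta t$ is then at most $K_0$ times its average
over $(r,r+\delta t]$, so $K=1+K_0/\delta$ works. Equation~\eqref{suff} holds with
$K_0=1$ if $\ln\omega$ is concave. It also holds if $\omega$ is nondecreasing and
$\omega(2E)\le K_0\,\omega(E)$ for large $E$, since then
$\omega(t-x)\le\omega(t)\le K_0\,\omega(t/2)\le K_0\,\omega(t-x')$.

Consider a classical Hamiltonian with the usual kinetic energy in $d\ge2$ momenta and a
potential $V$ with essential infimum $0$. Let $\mathcal V(E)$ be the configurational
volume of $\{V<E\}$. Up to a constant, $\omega(E)$ is the integral of $(E-V)^{d/2-1}$
over that set. It is therefore nondecreasing and lies between
$(E/2)^{d/2-1}\mathcal V(E/2)$ and $E^{d/2-1}\mathcal V(E)$. So the system is regular
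whenever $\mathcal V$ is finite and $\mathcal V(2E)/\mathcal V(E)$ is bounded at large
$E$. This includes every such system in a finite container, even one with a negative
microcanonical heat capacity. No regularity is asked of $B$, which may have the
oscillating DoS of Ref.~\cite{Reply}.

A single quadratic degree of freedom, $\omega\propto E^{-1/2}$, is regular as well,
because $D/t$ then has a density of at least $1/\pi$ on $(-1,1)$. Classical ideal gases
have the DoS of its compounds, up to constant factors. Theorem 1 therefore sharpens
Ding's criterion from gases of all sizes to \emph{any two}. A continuum system and two
ideal gases with different numbers of degrees of freedom admit a cycle unless the
system has $\Omega\propto E^\lambda$. In that remaining case, the temperature found in
(i) is $E/\lambda=\TG$. So if any temperature works in the presence of two different gas
thermometers, the Gibbs temperature does.

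By (i), a system with bounded spectrum is never similar to one with unbounded spectrum,
so such pairs always produce cycles. For example, let $A$ be a classical oscillator,
$\omega_A=1$ on $(0,\infty)$, and $B$ a classical spin in a field, $\omega_B=1$ on
$(0,20)$. Equation~\eqref{heat} gives
\[
A(11)\to B(9)\to A^2(25)\to A(11),
\]
with heats $1$, $7/18$ and $1$.

Two sizes are necessary in general. If $\ln\omega_A$ and $\ln\omega_B$ are concave,
then $U_{A|B}$ and $U_{B|A}$ are nondecreasing by Efron's theorem~\cite{Efron}. The
heat from $A(a)$ to $B(b)$ is then nondecreasing in $a$ and nonincreasing in $b$. Any
three states of $A$ and $B$ include two of the same system, which are ordered by their
energies. Monotonicity then forbids a cycle, whether or not $A$ and $B$ are similar.

\bigskip
(v) \textit{Dissimilar systems form cycles at macroscopic sizes.}
Let $A$ and $B$ be dissimilar, each of either type. Let
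$\kappa_2=\partial_\beta^2\ln Z>0$ and $\kappa_3=-\partial_\beta^3\ln Z$ be the
canonical cumulants of the energy, and put
\[
\rho=\frac{\kappa_2^B}{\kappa_2^A},\qquad
g=\frac{\kappa_3^B}{\kappa_2^B}-\frac{\kappa_3^A}{\kappa_2^A}=-\partial_\beta\ln\rho .
\]
The function $\rho(\beta)$ is analytic and not constant. Hence, outside a countable set
of $\beta$, we have $g\ne0$ and $\rho$ irrational. Fix such a $\beta$.

For a fixed integer $j\ge1$, give $A^{jn}$ the energy $jnU_A+\xi_A$ and $B^n$ the
energy $nU_B+\xi_B$. We show that the heat from the first to the second is
\begin{equation}\label{asym}
Q=\frac{j\rho}{j+\rho}\left[\frac{\xi_A}{j}-\frac{\xi_B}{\rho}
-\frac{g}{2(j+\rho)}\right]+O(n^{-1/2}),
\end{equation}
uniformly for bounded $\xi_A$ and $\xi_B$. Expansions of this kind for conditional
means are standard~\cite{Zabell}, but we include the derivation.

Multiplying both densities of states by $e^{-\beta E}$ leaves Eq.~\eqref{heat}
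unchanged. Let $\phi_A(\theta)$ and $\phi_B(\theta)$ be the characteristic functions of
the centered canonical energies, and put $\Phi=\phi_A^j\phi_B$ and
$\Delta=\xi_A+\xi_B$. For large $n$, Fourier inversion gives
\begin{equation}\label{fourier}
\xi_A-Q=\frac{\int\dd\theta\;e^{-i\theta\Delta}\,(-ijn\,\phi_A')\,
\phi_A^{jn-1}\phi_B^{\,n}}{\int\dd\theta\;e^{-i\theta\Delta}\,\Phi^n}.
\end{equation}
If both systems are ladders, the integrals run over $|\theta|\le\pi/\epsilon$, where
$\epsilon$ is the greatest common divisor of all their levels. Otherwise they run over
the real line. In that case a fixed power of $|\Phi|$ is integrable by the
Hausdorff--Young inequality, since Eq.~\eqref{growth} puts the canonical density of a
continuum system in $L^{1+\nu}$ for some $\nu>0$. In either case $\phi_A'$ is bounded,
and $\sup|\Phi|<1$ outside any neighborhood of $0$. That region therefore contributes
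only exponentially small terms.

In a small neighborhood of $0$, with $K_2=j\kappa_2^A+\kappa_2^B$ and
$K_3=j\kappa_3^A+\kappa_3^B$,
\begin{align*}
-i\phi_A'/\phi_A&=i\kappa_2^A\theta-\tfrac12\kappa_3^A\theta^2+O(|\theta|^3),\\
e^{-i\theta\Delta}\Phi^n&=e^{-nK_2\theta^2/2}
\big(1-i\theta\Delta-\tfrac{i}{6}nK_3\theta^3\big)
+O\big((\theta^2+n\theta^4+n^2\theta^6)\,e^{-nK_2\theta^2/4}\big).
\end{align*}
The normalized Gaussian moments of $\theta^2$ and $\theta^4$ are $1/(nK_2)$ and
$3/(nK_2)^2$, and the odd moments vanish. Thus
\[
\xi_A-Q=\frac{j\kappa_2^A}{K_2}\left[\Delta+\frac12
\Big(\frac{K_3}{K_2}-\frac{\kappa_3^A}{\kappa_2^A}\Big)\right]+O(n^{-1/2}).
\]
The prefactor is $j/(j+\rho)$ and the inner difference is $\rho g/(j+\rho)$, which
proves Eq.~\eqref{asym}.

For a ladder system $A$, let $\epsilon_A$ be the greatest common divisor of its levels.
The estimate of the denominator in Eq.~\eqref{fourier}, applied to $A$ alone, shows that
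for large $n$ every multiple of $\epsilon_A$ within a bounded distance of $nU_A$ is a
level of $A^n$. The same holds for $B$. For a continuum system $A$, let $\epsilon_A$ be
any positive energy.

Suppose $g>0$. Choose $j$ so large that the interval
\begin{equation}\label{window}
\frac{\epsilon_A}{j}+\frac{g}{2(j+\rho)}<z<\frac{g}{2(1+\rho)}
\end{equation}
is nonempty. Give $A^n$ the energy $e=nU_A+\xi_A$, give $A^{jn}$ the energy
$je-\epsilon_A$, and give $B^n$ the energy $nU_B+\xi_B$. We choose $\xi_A$ and $\xi_B$,
bounded in $n$, so that $z=\xi_A-\xi_B/\rho$ lies in the middle third of the
interval~\eqref{window}. This is clearly possible if one system is a continuum system.
For two ladders, start from allowed offsets in $[0,\epsilon_A)$ and $[0,\epsilon_B)$.
The numbers $i_A\epsilon_A-i_B\epsilon_B/\rho$ with integers $i_A,i_B$ are dense,
because $\epsilon_A/\epsilon_B$ is rational and $\rho$ is not. So a fixed finite set of
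shifts $(i_A,i_B)$ suffices for all starting offsets.

By Eq.~\eqref{exact}, $A^n$ gives the heat $\epsilon_A/(j+1)$ to $A^{jn}$. By
Eq.~\eqref{asym}, the left inequality in~\eqref{window} gives $A^{jn}\to B^n$ and the
right one gives $B^n\to A^n$, with heats bounded away from zero for large $n$. If
$g<0$, use the energy $je+\epsilon_A$ and the interval
$g/[2(1+\rho)]<z<g/[2(j+\rho)]-\epsilon_A/j$. All three arrows are then reversed.
Together with (i), this proves Theorem 2. For two bounded spectra it includes
$\beta<0$, the population-inverted states at issue in Refs.~\cite{Schneider,Reply}.

\bigskip
(vi) \textit{Against its own double, a system admits $\TG$ only if its DoS is a power
law, and never admits $\TB$.}
Power laws have $\TG=E/\lambda$ and pass the test by (i). For the converse, write
$F=\Omega_A$. For distribution functions let
$(F\star G)(s)=\int F(s-x)\,\dd G(x)$. This product is symmetric and increasing in each
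factor, and $\Omega_{A^2}=F\star F$. Equality of the Gibbs temperatures integrates
to\footnote{The analogous equation on finite abelian groups has been studied by
Benoist~\cite{Benoist}. We do not use his results.}
\begin{equation}\label{square}
(F\star F)(2a)=c\,F(a)^2\qquad(0<a<L).
\end{equation}
The triangle $x+x'\le2a$ has more weight than the square $[0,a]^2$ inside it, so $c>1$.
If $L$ were finite, the limit $a\to L$ would give $c=1$. Hence $L=\infty$. The power
$F_\lambda(x)=x_+^\lambda$ solves Eq.~\eqref{square} with the constant
$\sqrt\pi\,\Gamma(\lambda+1)/\Gamma(\lambda+\frac12)$, which takes every value in
$(1,\infty)$. Choose $\lambda$ to match $c$. All multiples and translates of
$F_\lambda$ then solve Eq.~\eqref{square} too. Put $\psi(x)=F(x)^{1/\lambda}/x$.

We claim that \emph{for every $X>0$, the supremum and the infimum of $\psi$ on $(0,X]$
are attained in $[X/2,X]$.} Let $\mu$ be the maximum of $\psi$ on $[X/2,X]$, and suppose
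it is exceeded in $(0,X/2)$. Then $\epsilon=\max_{[0,X]}(F^{1/\lambda}/\mu-x)$ is
positive and is attained at some $a\in(0,X/2)$. The function
$G(x)=\mu^\lambda(x+\epsilon)_+^\lambda$ equals $F$ at $a$. It dominates
$F_X(x)=F(\min(x,X))$ everywhere, strictly on $(-\epsilon,0)$. Therefore
\[
cF(a)^2=(F_X\star F_X)(2a)\le(F_X\star G)(2a)<(G\star G)(2a)=cG(a)^2,
\]
a contradiction. Likewise let $\mu>0$ be the minimum of $\psi$ on $[X/2,X]$, and
suppose $\psi<\mu$ somewhere in $(0,X/2)$. Then
$\epsilon=\max_{[0,X]}(x-F^{1/\lambda}/\mu)$ is positive and is attained at some
$a\in(\epsilon,X/2)$. Now $G(x)=\mu^\lambda(x-\epsilon)_+^\lambda$ equals $F$ at $a$
and lies below $F$ on $[0,X]$, strictly on $(0,\epsilon)$. This gives the contradiction
$(F\star F)(2a)\ge(F\star G)(2a)>(G\star G)(2a)$, and the claim is proved.

For $X\ge1$, the claim provides $x\in[X/2,X]$ with $\psi(x)\le\psi(1)$. Since $F$
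increases, $\psi(X/2)\le2\psi(x)\le2\psi(1)$. By the claim $\psi$ is also bounded on
$(0,1]$, so it is bounded. Rescale $F$ so that $\sup\psi=1$, which gives
$F\le F_\lambda$. The claim then provides $a_n\to\infty$ with $\psi(a_n)\to1$. Put
$G_n(y)=F(a_ny)/a_n^\lambda\le y^\lambda$. From $F\star F\le F\star F_\lambda$ and
Eq.~\eqref{square},
\[
\int_0^2\dd y\;[y^\lambda-G_n(y)]\,\lambda(2-y)^{\lambda-1}
\le c\,[1-\psi(a_n)^{2\lambda}]\longrightarrow0 .
\]
The $G_n$ are monotone, so they converge to $y^\lambda$ uniformly on $[1/2,1]$. Hence
the minimum of $\psi$ on $[a_n/2,a_n]$ tends to $1$. By the claim, $\psi\ge1$
everywhere, and so $F=F_\lambda$.

Finally, suppose that the inverse Boltzmann temperatures of $A(a)$ and $A^2(2a)$ exist
and agree for all $a\in(0,L)$. Integration gives $\omega_{A^2}(2a)=c\,\omega(a)^2$ with
$c>0$. The left side is integrable near $0$, so $\omega$ is square integrable there.
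The Cauchy--Schwarz inequality gives $\omega_{A^2}(2a)\le\int_0^{2a}\omega^2\to0$, and
hence $\omega(a)\to0$ as $a\to0$. By this and Eq.~\eqref{growth}, for large $\beta$ the
function $\omega(E)e^{-\beta E}$ attains its maximum at a point $a_\beta\in(0,L)$, and
$a_\beta\to0$ as $\beta\to\infty$. At that point
$\omega(x)\,\omega(2a_\beta-x)\le\omega(a_\beta)^2$ for all $x$. Integrating over $x$
gives $c\le2a_\beta\to0$, a contradiction. This proves Theorem 3.

\bigskip
In conclusion, an exact heat-flow criterion restricts the systems far more than it
restricts the definition of temperature. It can be met on all compounds precisely when
the heat capacities are proportional. As a test of definitions, it rejects $\TB$ for
every system covered by Theorem 3 and accepts $\TG$ for power laws only. The heats in
Theorem 2 remain of order one while the energies grow as $n$, so there is no conflict
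with the zeroth law in the thermodynamic limit. Our results assume weak coupling and
complete relaxation, and they do not cover incommensurate discrete spectra. We do not
know whether three bodies of prescribed sizes still suffice when neither system is
regular. In that case Theorem 2 provides cycles at large sizes.

\end{document}
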